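\documentclass{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{SA}[theorem]{Standing Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\p}{\dot{\partial}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\allowdisplaybreaks

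\begin{document}

\title[The Kolmogorov equation of a nonlinear semimartingale]{A Short Proof of the Viscosity Characterization\\ of Nonlinear Continuous Semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{nonlinear semimartingale; dynamic programming; path-dependent partial differential equation; viscosity solution; comparison principle}
\subjclass[2020]{60G65, 93E20, 35D40}

\begin{abstract}
Criens and Niemann showed that the value function of a continuous semimartingale with uncertain path-dependent characteristics satisfies a dynamic programming principle and that, under Lipschitz conditions, it is the unique viscosity solution of a path-dependent Kolmogorov equation. We give a short proof of this theorem, including the two substantial ingredients that the original argument takes from the literature. A coding of predictable processes by sequences of integers replaces the measurability theory of semimartingale characteristics. An elementary inequality for the running maximum reduces the comparison principle to the finite-dimensional Crandall--Ishii lemma. Moreover, the viscosity property turns out to require neither convexity nor compactness of a set of laws.
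\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the value function
\[
v(t,\omega)=\sup_{P\in\cC(t,\omega)}E^P[\psi]
\]
of a \emph{nonlinear continuous semimartingale}. Under a law from $\cC(t,\omega)$, the coordinate process $X$ follows $\omega$ until time $t$ and then evolves as a semimartingale whose drift and diffusion coefficients at time $s$ belong to a given set $\Theta(s,X)$. Such objects generalize Peng's $G$-Brownian motion \cite{Peng}. Their measure theoretic foundations were laid in \cite{EKT,NN,NvH}. Criens and Niemann \cite{CN} proved that $v$ is the unique bounded and suitably Lipschitz viscosity solution of a path-dependent partial differential equation (PPDE)
\[
\p v+G(\cdot,\cdot,v)=0,\qquad v(T,\cdot)=\psi.
\]
This is \cite[Theorem 4.13]{CN}. It rests on the dynamic programming principle (DPP), the viscosity property and a Lipschitz estimate \cite[Theorems 3.1, 4.3 and 4.12]{CN}, together with the comparison theorem of Zhou \cite{Zhou}. We prove these four theorems of \cite{CN} under their original hypotheses, and we use no result of \cite{CN} or \cite{Zhou}. Let us describe where the argument becomes simpler.

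The DPP is derived in \cite{CN} from an abstract theorem of El Karoui and Tan \cite{EKT}. Its hypotheses are checked with the theorem of Neufeld and Nutz \cite{NN} on the measurability of characteristics in the law, and with the Bichteler--Dellacherie theorem. We select a law \emph{together with} a sequence of integers that encodes its characteristics. Such pairs are described by countably many bounded martingales, so they form a Borel set, and the characteristics of a pasted law can be written down. The general scheme of conditioning, selecting and pasting is that of \cite{EKT,NvH,SV}, and including the control in the selected object is a familiar device in stochastic control, see \cite{EKT}.

The proof of the subsolution property in \cite{CN} uses that the set of admissible laws is compact. This requires convex sets $\Theta(s,\omega)$ and an analysis of weak limits of characteristics. We stop the process when it leaves a small ball. This localization is classical, and it has been used for PPDEs since \cite{EKTZ}. It makes compactness and convexity unnecessary.

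The main simplification concerns uniqueness. Cosso and Russo \cite{CR} brought the variational principle of Borwein and Preiss \cite{BP} into this subject. Zhou \cite{Zhou} constructs a smooth gauge, applies the variational principle on the space of pairs of paths, proves a Crandall--Ishii lemma for functionals of paths, and verifies an additional convergence property needed to apply it. His method was extended in \cite{TZ}, and his theorem remains the tool used in recent work such as \cite{CF}. The alternative proof in \cite{CGRR} needs a smooth cylindrical diffusion coefficient. The one in \cite{ZTZ} concerns a different notion of solution, with singular test functions.

We keep three ideas from \cite{Zhou}: smoothing the running maximum by a power of its gap to the current value, running the variational principle forward in time, and maximizing over paths with a given endpoint. Our additional observation is Lemma \ref{lem:sep}. Near \emph{any} pair of paths, the doubling penalty is bounded by a function of the two endpoints plus errors that involve one path each and have small derivatives. Hence an approximate maximizer of the doubled problem suffices, and the classical Crandall--Ishii lemma applies as it stands. The variational principle enters in one lemma only, for a single path and with a polynomial gauge. We do not aim at the more general equations and unbounded solutions of \cite{Zhou}. The hemicontinuity criteria and the martingale problem of \cite{CN} are not needed below, and we do not revisit them.

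Section \ref{sec:setting} fixes the notation, and Sections \ref{sec:DPP} and \ref{sec:PPDE} state the results. The DPP, the viscosity property, the Lipschitz estimate and the comparison principle are then proved in Sections \ref{sec:pfDPP}, \ref{sec:pfvis}, \ref{sec:pflip} and \ref{sec:pfcomp}, respectively.

\section{The Setting}\label{sec:setting}

We work in the framework of \cite{CN}. The space $\Omega=C(\R_+;\R^d)$ carries the local uniform topology, the coordinate process $X$ and the raw filtration $(\cF_t)_{t\ge0}$ generated by $X$. Stopping times and the predictable $\sigma$-field $\mathscr P$ refer to this filtration. The set $\mathfrak P(\Omega)$ of laws has the weak topology. We write $\omega^t=\omega(\cdot\wedge t)$ and $\|\omega\|_t=\sup_{s\le t}|\omega(s)|$. The symmetric $d\times d$ matrices form the space $\mathbb S^d$, and $\mathbb S^d_+$ is the cone of positive semidefinite ones.

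Let $F$ be a metrizable space and let $(b,a)\colon F\times\R_+\times\Omega\to\R^d\times\mathbb S^d_+$ be Borel, and predictable for each fixed $f\in F$. Put
\[
\Theta(t,\omega)=\{(b,a)(f,t,\omega)\colon f\in F\}.
\]
A law $P$ belongs to $\cC(t,\omega)$ if $P(X^t=\omega^t)=1$ and $(X_s)_{s\ge t}$ is a $P$-semimartingale for its natural right-continuous filtration, with absolutely continuous characteristics whose densities lie in $\Theta(s,X)$ almost everywhere for $ds\otimes P$. Let $\cR(t,\omega)$ be the set of laws of $X_{t+\cdot}$ under the elements of $\cC(t,\omega)$. On $\{X^t=\omega^t\}$, this shift is inverted by
\begin{equation}\label{eq:concat}
\alpha\mapsto\omega\,\widetilde\otimes_t\,\alpha=\omega^t+\alpha((\cdot-t)^+)-\alpha(0).
\end{equation}
Thus, as in \cite{CN}, $\cR(t,\omega)$ consists of the semimartingale laws that start at $\omega(t)$ and have differential characteristics in $\Theta(t+\cdot,\omega\,\widetilde\otimes_t\,X)$.

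\begin{SA}
The graph of $\Theta$ is Borel, and none of the sets $\cC(t,\omega)$ is empty.
\end{SA}

The following conditions are imposed only where they are named. We fix a horizon $T>0$.

\begin{condition}[Linear growth]\label{c:LG}
For each $n\in\N$ there is a constant $C_n$ such that $|b(f,t,\omega)|^2+\tr a(f,t,\omega)\le C_n(1+\|\omega\|_t^2)$ for all $f,\omega$ and $t\le n$.
\end{condition}

\begin{condition}[Continuity in the control]\label{c:cc}
The space $F$ is compact and $(b,a)$ is continuous in $f$.
\end{condition}

\begin{condition}[Joint continuity]\label{c:jc}
The space $F$ is compact and $(b,a)$ is continuous.
\end{condition}

\begin{condition}[Convexity]\label{c:conv}
All sets $\Theta(t,\omega)$ are convex.
\end{condition}

\begin{condition}[Lipschitz continuity]\label{c:lip}
There are a $\mathcal B(F)\otimes\mathscr P$-measurable matrix-valued function $\sigma$ with $a=\sigma\sigma^*$ and a constant $C$ such that, for all $f,\omega,\alpha$ and $t\le T$,
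\[
|b(f,t,\omega)-b(f,t,\alpha)|+|\sigma(f,t,\omega)-\sigma(f,t,\alpha)|\le C\|\omega-\alpha\|_t.
\]
\end{condition}

Under Condition \ref{c:LG}, the Burkholder--Davis--Gundy inequality and Gronwall's lemma give the usual estimate
\begin{equation}\label{eq:mom}
E^P\Big[\sup_{s\le r\le s'}|X_r-X_s|^4\Big]\le C_n'(1+\|\omega\|_t)^4(s'-s)^2,\qquad P\in\cC(t,\omega),\quad t\le s\le s'\le n.
\end{equation}

\section{The Dynamic Programming Principle}\label{sec:DPP}

Let $\psi\colon\Omega\to[-\infty,\infty]$ be upper semianalytic, which means that all sets $\{\psi>c\}$ are analytic. With the convention $\infty-\infty=-\infty$ for expectations, the \emph{value function} is
\[
v(t,\omega)=\sup_{P\in\cC(t,\omega)}E^P[\psi].
\]
We call $v(t,\omega)$ \emph{well defined} if this formula makes sense without the convention, that is, if $E^P[\psi^+]\wedge E^P[\psi^-]<\infty$ for every $P\in\cC(t,\omega)$.

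\begin{theorem}[Dynamic programming principle]\label{t:DPP}
The function $v$ is upper semianalytic. Whenever $v(t,\omega)$ is well defined and $\tau\ge t$ is a finite stopping time,
\[
v(t,\omega)=\sup_{P\in\cC(t,\omega)}E^P[v(\tau,X)].
\]
\end{theorem}

\begin{remark}
No convention for $\infty-\infty$ is made in \cite{CN}, so the existence of the expectations is implicit there. It cannot be dispensed with. For $d=1$, $\Theta\equiv\{(0,1)\}$ and $\psi=\exp(X_1^2)\operatorname{sgn}(X_2-X_1)$, we have $v(1,\cdot)=0$, whereas $\psi$ has no expectation under the Wiener measure.
\end{remark}

\section{The Nonlinear Kolmogorov Equation}\label{sec:PPDE}

\subsection{The class of test functions}
Let $\widehat\Omega$ be the space of c\`adl\`ag paths $\R_+\to\R^d$. On $[0,T]\times\widehat\Omega$ we use the pseudometric
\[
d_\infty((t,\omega),(s,\alpha))=|t-s|+\|\omega^t-\alpha^s\|_T.
\]
The subsets $[t,T]\times\Omega$ are complete for $d_\infty$. The horizontal and vertical derivatives of a functional $\phi$ are
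\[
\p\phi(s,\omega)=\lim_{h\downarrow0}\frac{\phi(s+h,\omega^s)-\phi(s,\omega^s)}h,\qquad
\partial_i\phi(s,\omega)=\lim_{h\to0}\frac{\phi(s,\omega+he_i\one_{[s,T]})-\phi(s,\omega)}h,
\]
where $\p\phi$ is defined at $s=T$ as a left limit. Put $\nabla\phi=(\partial_i\phi)$ and $\nabla^2\phi=(\partial_i\partial_j\phi)$. We write $\phi\in C^{1,2}_t$ if $\phi,\p\phi,\nabla\phi$ and $\nabla^2\phi$ exist and are $d_\infty$-continuous on $[t,T]\times\widehat\Omega$. If the derivatives also have polynomial growth, $\phi$ is a \emph{test function} at time $t$. The exact growth condition plays no role: we prove the viscosity property for all of $C^{1,2}_t$, and the proof of uniqueness only uses test functions with bounded derivatives.

\subsection{The equation}
For the rest of this section, and in Sections \ref{sec:pfvis}--\ref{sec:pfcomp}, the function $\psi$ is bounded and continuous with $\psi(\omega)=\psi(\omega^T)$. Define
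\[
H(t,\omega,p,A)=\sup_{f\in F}\Big\{\langle p,b(f,t,\omega)\rangle+\tfrac12\tr[Aa(f,t,\omega)]\Big\}
\]
and $G(t,\omega,\phi)=H(t,\omega,\nabla\phi(t,\omega),\nabla^2\phi(t,\omega))$. We consider the PPDE
\begin{equation}\label{eq:PPDE}
\p u(t,\omega)+G(t,\omega,u)=0\quad\text{on }[0,T)\times\Omega,\qquad u(T,\cdot)=\psi.
\end{equation}

\begin{definition}
A function $u\colon[0,T]\times\Omega\to\R$ is a \emph{weak sense viscosity subsolution} of \eqref{eq:PPDE} if $u(T,\cdot)\le\psi$ and
\[
\p\phi(t,\omega)+G(t,\omega,\phi)\ge0
\]
whenever $t<T$ and $\phi$ is a test function at time $t$ with $u\le\phi$ on $[t,T]\times\Omega$ and $u(t,\omega)=\phi(t,\omega)$. \emph{Supersolutions} are defined by reversing the three inequalities that involve $u$ or $\phi$. A \emph{weak sense viscosity solution} has both properties, and a \emph{viscosity solution} is in addition continuous.
\end{definition}

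\subsection{Main results}
The first result is \cite[Theorem 4.3]{CN} without its convexity hypothesis.

\begin{theorem}\label{t:vis}
Under Conditions \ref{c:LG} and \ref{c:jc}, $v$ is a weak sense viscosity solution of \eqref{eq:PPDE}. It is upper (lower) semicontinuous if $\cR$ is upper (lower) hemicontinuous, and hence continuous if $\cR$ is continuous.
\end{theorem}

A function on $[0,T]\times\Omega$ is called \emph{$\dd$-Lipschitz} if its increments are bounded by a multiple of
\[
\dd((t,\omega),(s,\alpha))=(1+\|\omega\|_t+\|\alpha\|_s)|t-s|^{1/2}+\|\omega^t-\alpha^s\|_T.
\]

\begin{theorem}\label{t:lip}
If Conditions \ref{c:LG}, \ref{c:cc}, \ref{c:conv} and \ref{c:lip} hold and $\psi$ is Lipschitz for $\|\cdot\|_T$, then $v$ is $\dd$-Lipschitz.
\end{theorem}

\begin{theorem}[Comparison principle]\label{t:comp}
Assume Conditions \ref{c:LG}, \ref{c:jc} and \ref{c:lip}. Let $u$ be a weak sense viscosity subsolution and $w$ a weak sense viscosity supersolution of \eqref{eq:PPDE}. If both are bounded, and uniformly $d_\infty$-continuous on $d_\infty$-bounded sets, then $u\le w$.
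\end{theorem}

Together, these statements give the main theorem.

\begin{theorem}\label{t:main}
Assume Conditions \ref{c:LG}, \ref{c:jc}, \ref{c:conv} and \ref{c:lip}, and let $\psi$ be bounded and Lipschitz for $\|\cdot\|_T$. Then $v$ is the unique bounded $\dd$-Lipschitz viscosity solution of \eqref{eq:PPDE}.
\end{theorem}

\begin{proof}
A $\dd$-Lipschitz function is continuous, and uniformly $d_\infty$-continuous on bounded sets. So $v$ is such a solution by Theorems \ref{t:vis} and \ref{t:lip}, and any two of them coincide by Theorem \ref{t:comp}.
\end{proof}

\section{Proof of the Dynamic Programming Principle: Theorem \ref{t:DPP}}\label{sec:pfDPP}

\subsection{A description by bounded martingales}
For $\theta=(\beta,\gamma)\in\R^d\times\mathbb S^d$ let $L^\theta g=\langle\beta,Dg\rangle+\frac12\tr[\gamma D^2g]$. Fix a countable set $\cG\subset C^2_c(\R^d)$ such that each of the functions $x_i$ and $x_ix_j$ agrees on any given ball with some element of $\cG$. For a predictable $\R^d\times\mathbb S^d$-valued process $\theta$, for $g\in\cG$ and for $s\ge t$, put
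\[
Z^t_s=\exp\Big(-\int_t^s|\theta_r|\,dr\Big),\qquad
N^{t,g}_s=Z^t_sg(X_s)-g(X_t)-\int_t^sZ^t_r\,(L^{\theta_r}g-|\theta_r|g)(X_r)\,dr.
\]
Here $e^{-\infty}=0$, and we set $N^{t,g}_s=0$ for $s<t$. Since $\int_t^\infty Z^t_r|\theta_r|\,dr\le1$, the process $N^{t,g}$ is bounded by a constant that depends only on $g$. For every finite time $\tau\ge t$ we have, path by path,
\begin{equation}\label{eq:split}
N^{t,g}_s=N^{t,g}_{s\wedge\tau}+Z^t_\tau N^{\tau,g}_s.
\end{equation}
Given a stopping time $\tau\ge t$, we call $(P,\theta)$ \emph{admissible from $(t,\omega)$ up to $\tau$} if
\begin{enumerate}
\item[(A1)] $P(X^t=\omega^t)=1$;
\item[(A2)] $P$-a.s., $Z^t_{n\wedge\tau}>0$ for all integers $n\ge t$, and $\theta_r\in\Theta(r,X)$ for a.e.\ $r\in(t,\tau)$;
\item[(A3)] $N^{t,g}_{\cdot\wedge\tau}$ is a $P$-martingale for every $g\in\cG$.
\end{enumerate}
When $\tau$ is not mentioned, it equals $\infty$. By continuity, it suffices to check (A3) at rational times $r<s$ and on a countable algebra that generates $\cF_r$.

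Let $M^g=g(X)-g(X_t)-\int_t^\cdot L^{\theta_r}g(X_r)\,dr$. Under (A2), integration by parts gives $dN^{t,g}=Z^t\,dM^g$ with $Z^t>0$. Hence (A3) says that the processes $M^g_{\cdot\wedge\tau}$ are local martingales. By It\^o's formula and the choice of $\cG$, this means that $X$ is a semimartingale with differential characteristics $\theta$ between $t$ and $\tau$, cf.\ \cite[Theorem II.2.42]{JS}. Under (A1) the past before $t$ is deterministic, so it does not matter whether it is included in the filtration. Consequently,
\begin{equation}\label{eq:char}
P\in\cC(t,\omega)\quad\Longleftrightarrow\quad(P,\theta)\text{ is admissible from $(t,\omega)$ for some }\theta.
\end{equation}

\subsection{Measurable selection}
The $\sigma$-field $\mathscr P$ is generated by a countable algebra. Let $h_1,h_2,\dots$ be the simple functions over this algebra with rational values in $\R^d\times\mathbb S^d$. For $z\in\N^\N$ define
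\[
\theta^z_s(\omega)=\lim_{n\to\infty}h_{z(n)}(s,\omega)
\]
if the limit exists, and $\theta^z_s(\omega)=0$ otherwise. This is a $\mathcal B(\N^\N)\otimes\mathscr P$-measurable function of $(z,s,\omega)$. For any law $P$, the $h_k$ are dense among the predictable processes for convergence in $e^{-s}ds\otimes P$-measure. Passing to a subsequence, we see that every predictable process agrees $ds\otimes P$-a.e.\ with some $\theta^z$.

\begin{lemma}\label{l:sel}
The function $v$ is upper semianalytic. For each $\eps>0$ there is a universally measurable map $(t,\omega)\mapsto(Q,z)\in\mathfrak P(\Omega)\times\N^\N$ such that $(Q,\theta^z)$ is admissible from $(t,\omega)$ and $E^Q[\psi]\ge(v(t,\omega)-\eps)\wedge\eps^{-1}$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the set of all $(t,\omega,P,z)$ for which $(P,\theta^z)$ is admissible from $(t,\omega)$. Conditions (A1)--(A3) amount to countably many equations $\int\xi(t,\omega,z,\alpha)P(d\alpha)=0$ with bounded Borel functions $\xi$. For (A2), this uses that the graph of $\Theta$ is Borel. Thus $\mathcal K$ is Borel. By \eqref{eq:char}, its sections are nonempty and
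\[
v(t,\omega)=\sup\{E^P[\psi]\colon(t,\omega,P,z)\in\mathcal K\}.
\]
The lemma now follows from three classical facts \cite[Propositions 7.47, 7.48 and 7.50]{BS}. The map $P\mapsto E^P[\psi]$ is upper semianalytic. The supremum of an upper semianalytic function over the sections of an analytic set is upper semianalytic. Such a supremum admits universally measurable $\eps$-optimal selectors in the stated sense.
\end{proof}

\subsection{Conditioning and pasting}
Fix $(t,\omega)$ such that $v(t,\omega)$ is well defined, and a finite stopping time $\tau\ge t$. We use Galmarino's test in the following form: an $\cF_\tau$-measurable function is constant on each set $\{X^{\tau(\alpha)}=\alpha^{\tau(\alpha)}\}$, $\alpha\in\Omega$.

\begin{lemma}\label{l:cond}
If $P\in\cC(t,\omega)$, then $E^P[\psi]\le E^P[v(\tau,X)]$.
\end{lemma}

\begin{proof}
Take $\theta$ as in \eqref{eq:char} and a regular conditional distribution $(P_\alpha)$ of $P$ given $\cF_\tau$. We claim that $(P_\alpha,\theta)$ is admissible from $(\tau(\alpha),\alpha)$ for $P$-a.e.\ $\alpha$. Condition (A1) holds because $(\tau,X^\tau)$ is $\cF_\tau$-measurable, and (A2) is inherited from $P$. For $r<s$, $A\in\cF_r$ and $B\in\cF_\tau$, we have $A\cap B\in\cF_{r\vee\tau}$. So \eqref{eq:split} and optional sampling give
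\[
E^P\big[\one_BZ^t_\tau\,\one_A(N^{\tau,g}_s-N^{\tau,g}_r)\big]=E^P\big[\one_{A\cap B}(N^{t,g}_{s\vee\tau}-N^{t,g}_{r\vee\tau})\big]=0.
\]
As $Z^t_\tau$ is a.s.\ positive and $\cF_\tau$-measurable, each of the countably many equations in (A3) holds under a.e.\ $P_\alpha$. This proves the claim. Thus $E^{P_\alpha}[\psi]\le v(\tau(\alpha),\alpha)$ for a.e.\ $\alpha$, and we integrate over $\alpha$.
\end{proof}

\begin{lemma}\label{l:paste}
If $(P,\theta)$ is admissible from $(t,\omega)$ up to $\tau$, then $E^P[v(\tau,X)]\le v(t,\omega)$.
\end{lemma}

\begin{proof}
We may assume that $v(\tau,X)^-$ is $P$-integrable. The selector from Lemma \ref{l:sel} agrees with a Borel map almost surely under the $P$-law of $(\tau,X^\tau)$. Evaluating that map at $(\tau,X^\tau)$, we get an $\cF_\tau$-measurable map $\alpha\mapsto(Q_\alpha,z_\alpha)$. Define
\[
\overline P=\int Q_\alpha\,P(d\alpha),\qquad
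\overline\theta_s(\alpha)=\theta_s(\alpha)\one_{\{s\le\tau(\alpha)\}}+\theta^{z_\alpha}_s(\alpha)\one_{\{s>\tau(\alpha)\}}.
\]
The process $\overline\theta$ is predictable, since $z_\alpha$ is $\cF_\tau$-measurable. By Galmarino's test, $\overline P=P$ on $\cF_\tau$ and, for $P$-a.e.\ $\alpha$, we have $Q_\alpha$-a.s.\ $\tau=\tau(\alpha)$ and $\overline\theta=\theta^{z_\alpha}$ after this time. Hence $(\overline P,\overline\theta)$ satisfies (A1) and (A2) up to $\infty$.

For (A3), write \eqref{eq:split} for $\overline\theta$, take increments between $r<s$ and multiply by $\one_A$ with $A\in\cF_r$. The first resulting term vanishes outside $A\cap\{\tau>r\}$ and is $\cF_\tau$-measurable. Its expectation under $\overline P$ therefore equals that under $P$, which is zero. The second term has expectation zero under a.e.\ $Q_\alpha$, because $Z^t_\tau$ is $Q_\alpha$-a.s.\ constant. Thus $\overline P\in\cC(t,\omega)$, and Fubini's theorem yields
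\[
v(t,\omega)\ge E^{\overline P}[\psi]=\int E^{Q_\alpha}[\psi]\,P(d\alpha)\ge E^P\big[(v(\tau,X)-\eps)\wedge\eps^{-1}\big].
\]
We let $\eps\downarrow0$ and use monotone convergence.
\end{proof}

In view of \eqref{eq:char}, Lemmas \ref{l:sel}--\ref{l:paste} prove Theorem \ref{t:DPP}. \qed

\section{The Viscosity Property: Proof of Theorem \ref{t:vis}}\label{sec:pfvis}

Clearly $v(T,\cdot)=\psi$. Fix $t<T$, $\omega\in\Omega$ and $\phi\in C^{1,2}_t$ with $\phi(t,\omega)=v(t,\omega)$. For $0<\eta<1\wedge(T-t)$, set
\[
U=\{(s,\alpha)\in[t,t+\eta]\times\Omega\colon\|\alpha-\omega^t\|_s\le\eta\},\qquad
\tau=\inf\{s\ge t\colon|X_s-\omega(t)|\ge\eta\}\wedge(t+\eta).
\]
The coefficients are nonanticipative and continuous, and $F$ is compact. Hence they are $d_\infty$-continuous at $(t,\omega)$, uniformly in $f$. We take $\eta$ so small that $b$, $a$ and the derivatives of $\phi$ are bounded on $U$.

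The functional It\^o formula \cite[Theorem 2.2]{CR} states that
\[
d\phi(s,X)=\p\phi(s,X)\,ds+\langle\nabla\phi(s,X),dX_s\rangle+\tfrac12\tr\big[\nabla^2\phi(s,X)\,d[X]_s\big]
\]
for a $C^{1,2}$ functional of a continuous semimartingale. It holds on $[t,T]$ under each $P\in\cC(t,\omega)$. Indeed, one applies it to $X_{t+\cdot}$ and to $(s,\alpha)\mapsto\phi(t+s,\omega\one_{[0,t)}+\alpha(\cdot-t)\one_{[t,\infty)})$, which has the same difference quotients as $\phi$. So if $P$ has differential characteristics $(\beta,\gamma)$, then
\begin{equation}\label{eq:ito}
E^P[\phi(\tau,X)]-v(t,\omega)=E^P\int_t^\tau\Big(\p\phi+\langle\nabla\phi,\beta_s\rangle+\tfrac12\tr[\nabla^2\phi\,\gamma_s]\Big)(s,X)\,ds.
\end{equation}

\subsection{Subsolution property}
Suppose that $v\le\phi$ on $[t,T]\times\Omega$ and that $\p\phi+G(\cdot,\cdot,\phi)<0$ at $(t,\omega)$. For small $\eta$, this function is at most $-\eta$ on $U$. The definition of $\tau$ and the classical It\^o formula give
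\[
\eta^2\le E^P\big[|X_\tau-\omega(t)|^2+\tau-t\big]\le C\,E^P[\tau-t],
\]
with $C$ independent of $P\in\cC(t,\omega)$. By \eqref{eq:ito}, we obtain $E^P[v(\tau,X)]\le v(t,\omega)-\eta^3/C$ for all such $P$. This contradicts Theorem \ref{t:DPP}.

\subsection{Supersolution property}
Suppose that $v\ge\phi$ on $[t,T]\times\Omega$ and that $\p\phi+G(\cdot,\cdot,\phi)>0$ at $(t,\omega)$. Then, for some $f\in F$ and small $\eta$,
\[
\p\phi+\langle\nabla\phi,b(f,\cdot,\cdot)\rangle+\tfrac12\tr[\nabla^2\phi\,a(f,\cdot,\cdot)]>0\quad\text{on }U.
\]
By Skorokhod's theorem, a stochastic differential equation with continuous nonanticipative coefficients of linear growth has a weak solution \cite[Theorem 4, p.~265]{GS}. We apply this to $(b,a^{1/2})(f,t+s,\omega\,\widetilde\otimes_t\,\alpha)$ and obtain $P\in\cC(t,\omega)$ with differential characteristics $(b,a)(f,s,X)$. Since $P$-a.s.\ $\tau>t$, \eqref{eq:ito} gives $E^P[v(\tau,X)]>v(t,\omega)$. Again this contradicts Theorem \ref{t:DPP}.

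\subsection{Semicontinuity}
We have $v(t,\omega)=\sup_{P\in\cR(t,\omega)}J(t,\omega,P)$, where $J(t,\omega,P)=E^P[\psi(\omega\,\widetilde\otimes_t\,X)]$. The expression \eqref{eq:concat} is continuous in $(t,\omega,\alpha)$, so $J$ is continuous. Let $(t_n,\omega_n)\to(t,\omega)$.

If $\cR$ is lower hemicontinuous, every $P\in\cR(t,\omega)$ is a limit of laws $P_n\in\cR(t_n,\omega_n)$. Hence $\liminf v(t_n,\omega_n)\ge v(t,\omega)$.

If $\cR$ is upper hemicontinuous, choose $1/n$-optimal laws $P_n\in\cR(t_n,\omega_n)$. There are $P_n'\in\cR(t,\omega)$ whose Prokhorov distance to $P_n$ tends to zero. By \eqref{eq:mom} and Kolmogorov's criterion, $\cR(t,\omega)$ is tight. So every subsequence has a further subsequence along which $P_n$ and $P_n'$ have a common limit. It follows that $J(t_n,\omega_n,P_n)-J(t,\omega,P_n')\to0$, and therefore $\limsup v(t_n,\omega_n)\le v(t,\omega)$. \qed

\section{The Regularity of $v$: Proof of Theorem \ref{t:lip}}\label{sec:pflip}

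Here we use the standard synchronous coupling, as is also done in \cite{CN}. Let $t\le T$ and $\omega,\alpha\in\Omega$, and let $(P,\theta)$ be admissible from $(t,\omega)$. After a change on the predictable null set $\{\min_f|\theta-(b,a)(f,\cdot,\cdot)|>0\}$, we have $\theta\in\Theta$ everywhere. Filippov's theorem \cite[Theorem 18.17]{AB} says that a measurable selection of the image of a compact metrizable space under a Carath\'eodory function has a measurable preimage. So $\theta_s=(b,a)(\mathfrak f_s,s,X)$ for a predictable $F$-valued process $\mathfrak f$. By the representation of continuous local martingales as Brownian integrals \cite[Theorem II.7.1$'$]{IW}, an extension of the probability space carries a Brownian motion $W$ such that $X$ solves
\[
dY_s=b(\mathfrak f_s(X),s,Y)\,ds+\sigma(\mathfrak f_s(X),s,Y)\,dW_s,\qquad t\le s\le T.
\]
The random coefficients of this equation are Lipschitz in $Y$ and of linear growth. Let $Y$ be its solution with $Y^t=\alpha^t$, kept constant after $T$. Doob's inequality and Gronwall's lemma give
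\begin{equation}\label{eq:couple}
E\|X-Y\|_T^2\le C\|\omega-\alpha\|_t^2.
\end{equation}

Put $\vartheta_s=(b,a)(\mathfrak f_s(X),s,Y)\in\Theta(s,Y)$, which is $ds\otimes P$-integrable over $(t,T]$. Take its conditional expectation under this measure, given the preimage of $\mathscr P$ under the map $(s,Y)$. It has the form $\theta'_s(Y)$ with $\theta'$ predictable. As $L^\theta$ is linear in $\theta$, the processes $g(Y)-\int_t^\cdot L^{\theta'_s(Y)}g(Y_s)\,ds$, $g\in\cG$, are martingales on $[t,T]$ for the filtration of $Y$. Moreover, for each rational $e\in\R^d\times\mathbb S^d$, the inequality
\[
\langle e,\vartheta_s\rangle\le\max_{f\in F}\langle e,(b,a)(f,s,Y)\rangle
\]
is inherited by $\theta'_s(Y)$, because its right side is a predictable function of $Y$. Since $\Theta$ has compact convex values, we get $\theta'_s(Y)\in\Theta(s,Y)$ a.e. Thus the law of $Y$, paired with $\theta'$, is admissible from $(t,\alpha)$ up to $T$.

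Lemma \ref{l:paste} now gives $E[\psi(Y)]\le v(t,\alpha)$. By \eqref{eq:couple}, $E^P[\psi]\le v(t,\alpha)+C\|\omega-\alpha\|_t$. Taking the supremum over $P$ and using symmetry, we find
\[
|v(t,\omega)-v(t,\alpha)|\le C\|\omega-\alpha\|_t.
\]
Finally, for $s\le t$, this bound, Theorem \ref{t:DPP} and \eqref{eq:mom} yield
\begin{align*}
|v(s,\omega)-v(t,\alpha)|&\le\sup_{P\in\cC(s,\omega)}E^P|v(t,X)-v(t,\alpha)|\le C\sup_{P\in\cC(s,\omega)}E^P\|X-\alpha\|_t\\
&\le C(1+\|\omega\|_s)(t-s)^{1/2}+C\|\omega^s-\alpha^t\|_T.
\end{align*}
This proves Theorem \ref{t:lip}. \qed

\section{The Comparison Principle: Proof of Theorem \ref{t:comp}}\label{sec:pfcomp}

In this section, continuity of functionals and boundedness of sets refer to $d_\infty$.

\subsection{Some preparations}
Let $\cT_t$ be the set of all $\phi\in C^{1,2}_t$ which, together with their derivatives, are bounded on bounded sets. For $k\in\{3,6\}$, $m\ge0$ and $x\in\R^d$, define
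\[
\Phi_k(m,x)=\big((m^2-|x|^2)^+\big)^k+|x|^{2k},\qquad\Upsilon_k(s,\omega)=\Phi_k(\|\omega\|_s,\omega(s)).
\]
This is a polynomial variant of the gauge of \cite{Zhou}. The function $\Phi_k$ is of class $C^2$, and
\begin{equation}\label{eq:gauge}
2^{1-k}\|\omega\|_s^{2k}\le\Upsilon_k(s,\omega)\le\|\omega\|_s^{2k},\qquad|D_x^j\Phi_k(m,x)|\le C(m\vee|x|)^{2k-j},\quad j=1,2.
\end{equation}
The values of $\Phi_k$, $D_x\Phi_k$ and $D_x^2\Phi_k$ at $(\|\omega\|_s,\omega(s))$ do not change when $\|\omega\|_s$ is replaced by $\sup_{r<s}|\omega(r)|$, read as $0$ if $s=0$. The latter is unaffected by vertical perturbations. Hence
\[
\p\Upsilon_k=0,\qquad\nabla^j\Upsilon_k(s,\omega)=D_x^j\Phi_k(\|\omega\|_s,\omega(s)),\quad j=1,2.
\]
In particular, $(s,\omega)\mapsto\Upsilon_k(s,\omega-\alpha^t)$ belongs to $\cT_t$ for every $(t,\alpha)$.

The next inequality separates the two paths in the doubling penalty.

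\begin{lemma}\label{l:sep}
Let $\omega_0,\alpha_0\in\Omega$ be constant after $t_0$, with $m=\|\omega_0-\alpha_0\|_{t_0}\le1$. If $s\ge t_0$ and $\rho=\|\omega-\omega_0\|_s+\|\alpha-\alpha_0\|_s\le1$, then, with an absolute constant $C$,
\[
\Upsilon_6(s,\omega-\alpha)\le\Phi_6(m,\omega(s)-\alpha(s))+C\big(\|\omega-\omega_0\|_{t_0}+\|\alpha-\alpha_0\|_{t_0}+\rho^6\big).
\]
\end{lemma}

\begin{proof}
Put $z=\omega-\alpha$, so that $\|z\|_s\le2$. If $\|z\|_s=\|z\|_{t_0}$, the claim follows because $\Phi_6$ is locally Lipschitz in its first variable. Otherwise, $\|z\|_s$ is attained in $[t_0,s]$. On this interval $z$ stays within $\rho$ of a constant. Thus $\|z\|_s-|z(s)|\le2\rho$, and $\Upsilon_6(s,z)\le(8\rho)^6+|z(s)|^{12}\le(8\rho)^6+\Phi_6(m,z(s))$.
\end{proof}

\subsection{Reduction to finite dimensions}
For a functional $g$ and $s<T$, let $J^+g(s,\omega)$ be the set of triples $(\p\phi,\nabla\phi,\nabla^2\phi)(s,\omega)$, where $\phi\in\cT_s$ is such that $(s,\omega)$ maximizes $g-\phi$ over $[s,T]\times\Omega$.

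For an upper semicontinuous function $U$ of $(s,x)\in(t_0,T)\times\R^d$, let $\cP^+U(s,x)$ be the usual parabolic superjet. It consists of the triples $(\partial_s\varphi,D\varphi,D^2\varphi)(s,x)$ for $C^{1,2}$ functions $\varphi$ that touch $U$ locally from above at $(s,x)$. Its closure $\overline\cP{}^+U(s,x)$ consists of the limits of elements of $\cP^+U(s_n,x_n)$, where $(s_n,x_n,U(s_n,x_n))\to(s,x,U(s,x))$. We use the following special case of \cite[Theorem 8.3]{CIL}, with time reversed.

\begin{lemma}[Crandall--Ishii]\label{l:CI}
Let $U_1,U_2$ be upper semicontinuous on $(t_0,T)\times\R^d$, and let $h\in C^2(\R^d)$ and $\ell\in C^1((t_0,T))$. Suppose that
\[
U_1(s,x)+U_2(s,y)-h(x-y)-\ell(s)
\]
is maximal at $(\hat s,\hat x,\hat y)$. Suppose also that, for every $M$, the number $q$ is bounded below over all $(q,p,A)\in\cP^+U_i(s,x)$ with $|U_i(s,x)|+|p|+|A|\le M$, $i=1,2$. Let $p=Dh(\hat x-\hat y)$, and let $c>0$ bound the operator norm of $D^2h(\hat x-\hat y)$. Then there are
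\[
(q_1,p,A_1)\in\overline\cP{}^+U_1(\hat s,\hat x),\qquad(q_2,-p,A_2)\in\overline\cP{}^+U_2(\hat s,\hat y)
\]
such that $q_1+q_2=\ell'(\hat s)$ and, for all $\xi,\xi'\in\R^d$,
\begin{equation}\label{eq:matrix}
-3c(|\xi|^2+|\xi'|^2)\le\langle A_1\xi,\xi\rangle+\langle A_2\xi',\xi'\rangle\le3c|\xi-\xi'|^2.
\end{equation}
\end{lemma}

Let $g\colon[t_0,T]\times\Omega\to\R$ be continuous and bounded above. We denote by $\hat g$ the upper semicontinuous envelope of
\[
[t_0,T]\times\R^d\ni(s,x)\mapsto\sup\{g(s,\omega)\colon\omega(s)=x\}.
\]
A sequence $(s_n,\omega_n)$ \emph{realizes} $\hat g(s,x)$ if $(s_n,\omega_n(s_n),g(s_n,\omega_n))\to(s,x,\hat g(s,x))$. Such sequences exist, and we always take $\omega_n$ constant after $s_n$.

\begin{lemma}\label{l:lift}
If $t_0<s<T$ and $(q,p,A)\in\overline\cP{}^+\hat g(s,x)$, then $(q,p,A)$ is a limit of elements of $J^+g(s_n,\omega_n)$ along some sequence that realizes $\hat g(s,x)$.
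\end{lemma}

\begin{proof}
By a diagonal argument we may assume that $(q,p,A)\in\cP^+\hat g(s,x)$. Since $\hat g$ is bounded above, there is $\varphi\in C^{1,2}([t_0,T]\times\R^d)$ with these derivatives at $(s,x)$ such that
\[
(\hat g-\varphi)(s,x)=0,\qquad(\hat g-\varphi)(r,y)\le-|r-s|^2-|y-x|^4\quad\text{for all }(r,y).
\]
Then $\Psi_0(r,\alpha)=g(r,\alpha)-\varphi(r,\alpha(r))$ has supremum zero, and each of its maximizing sequences realizes $\hat g(s,x)$.

We run the Borwein--Preiss iteration forward in time. Fix $\eps\in(0,1)$ and a point $e_0$ with $\Psi_0(e_0)\ge-\eps$. Given $\Psi_i$ and $e_i=(r_i,\alpha_i)$, define on $[r_i,T]\times\Omega$
\[
\pi_i(r,\alpha)=(r-r_i)^2+\Upsilon_3(r,\alpha-\alpha_i^{r_i}),\qquad\Psi_{i+1}=\Psi_i-2^{-i}\pi_i,
\]
and choose $e_{i+1}$ in this set with
\[
\Psi_{i+1}(e_{i+1})\ge\max\{\Psi_{i+1}(e_i),\ \sup\Psi_{i+1}-4^{-i-1}\eps\}.
\]
As $\pi_i(e_i)=0$, the numbers $c_i=\Psi_i(e_i)$ increase to a limit $c_\infty\in[-\eps,0]$. For $j>i$,
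\[
2^{-i}\pi_i(e_j)\le\Psi_i(e_j)-\Psi_j(e_j)\le c_i+4^{-i}\eps-c_j\le4^{-i}\eps.
\]
By \eqref{eq:gauge} and completeness, $e_j$ converges to a point $e=(r_\infty,\alpha_\infty)$ with $\pi_i(e)\le\eps$ for all $i$. Put $\pi=\sum_i2^{-i}\pi_i$. On $[r_\infty,T]\times\Omega$ we have $\Psi_0-\pi\le\lim_i\sup\Psi_i=c_\infty$. Equality holds at $e$, because $\Psi_i(e)=\lim_j\Psi_i(e_j)\ge c_\infty$ for every $i$. So $e$ maximizes $\Psi_0-\pi$ over this set, and $\Psi_0(e)\ge-\eps$.

As $\eps\downarrow0$, the points $e$ therefore realize $\hat g(s,x)$. In particular, eventually $r_\infty<T$. By \eqref{eq:gauge}, the series for $\pi$ and its differentiated series converge uniformly on bounded sets. Hence $\pi\in\cT_{r_\infty}$, and its derivatives at $e$ are $O(\eps^{1/2})$. The functionals $\varphi(r,\alpha(r))+\pi(r,\alpha)$ provide the required elements of $J^+g(e)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:comp}}
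Suppose that $u>w$ somewhere, and put $B=\sup|u|+\sup|w|$.

\smallskip
\emph{Step 1: A strict subsolution.} The subsolution inequality holds for every element of $J^+u(s,\omega)$. Indeed, let $\phi\in\cT_s$ touch $u$ from above at $(s,\omega)$, and take $\zeta\in C_c^\infty(\R;[0,1])$ equal to one near $\Upsilon_3(s,\omega)$. Then $\zeta(\Upsilon_3)\phi+(1-\zeta(\Upsilon_3))B$ has bounded derivatives, dominates $u$ and equals $\phi$ near $(s,\omega)$. The same argument applies to $-w$.

Let $\chi(s,\omega)=e^{\lambda(T-s)}(1+\Upsilon_3(s,\omega))$. By \eqref{eq:gauge} and linear growth, $\p\chi+G(\cdot,\cdot,\chi)\le-1$ if $\lambda$ is large. Fix $\delta>0$ so small that $\bar u=u-\delta\chi$ satisfies $\kappa:=\sup(\bar u-w)>0$. Since $H$ is subadditive in $(p,A)$, we obtain
\begin{equation}\label{eq:jets}
\begin{aligned}
q+H(s,\omega,p,A)&\ge\delta&&\text{for }(q,p,A)\in J^+\bar u(s,\omega),\\
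q-H(s,\omega,-p,-A)&\ge0&&\text{for }(q,p,A)\in J^+(-w)(s,\omega).
\end{aligned}
\end{equation}

\smallskip
\emph{Step 2: An approximate maximizer.} Choose $R$ such that $\delta\chi(s,\omega)\ge B$ when $\|\omega\|_s>R$. Let $\varpi$ be a nondecreasing modulus of continuity of $w$ on $\{(s,\omega)\colon\|\omega\|_s\le R+2\}$. We take $N$ large and then $\eps>0$ small, so that
\[
m_N:=(32B/N)^{1/12}\le1,\qquad\varpi(3m_N)<\kappa/2,\qquad\eps<m_N,\qquad\eps^6<\kappa/2.
\]
Below, constants $C$ depend on neither $N$ nor $\eps$, and constants $C_N$ do not depend on $\eps$. Put
\[
\Delta(s,\omega,\alpha)=\bar u(s,\omega)-w(s,\alpha)-N\Upsilon_6(s,\omega-\alpha),\qquad S=\sup\Delta\ge\kappa.
\]
Choose $(t_0,\omega_0,\alpha_0)$ with $\Delta(t_0,\omega_0,\alpha_0)>S-\eps^6$. By continuity we can take $t_0<T$, and we take both paths constant after $t_0$. Let $m=\|\omega_0-\alpha_0\|_{t_0}$. As $\Delta$ is positive at this point, $\|\omega_0\|_{t_0}\le R$ and $m\le m_N$. Moreover, $\Delta(t_0,\omega_0,\omega_0)\le S$ implies
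\begin{equation}\label{eq:small}
Nm^{12}/32\le N\Upsilon_6(t_0,\omega_0-\alpha_0)\le\varpi(m_N)+\eps^6.
\end{equation}

\smallskip
\emph{Step 3: Separation of the paths.} For $s\ge t_0$, set $\Gamma(s,z)=\Upsilon_3(s,z)+\|z\|_{t_0}$. At times $s>t_0$, all derivatives of the second summand vanish. Define $h=N\Phi_6(m,\cdot)$ and
\[
g_1(s,\omega)=\bar u(s,\omega)-K\Gamma(s,\omega-\omega_0),\qquad g_2(s,\alpha)=-w(s,\alpha)-K\Gamma(s,\alpha-\alpha_0).
\]
If $K$ is large enough, depending only on $N$ and $B$, then for all $s\ge t_0$ and $\omega,\alpha\in\Omega$,
\begin{equation}\label{eq:sep}
g_1(s,\omega)+g_2(s,\alpha)-h(\omega(s)-\alpha(s))\le S-\rho^6,\qquad\rho=\|\omega-\omega_0\|_s+\|\alpha-\alpha_0\|_s.
\end{equation}
To see this, note that the two $\Upsilon_3$-terms add up to at least $\rho^6/128$. For $\rho\le1$, \eqref{eq:sep} then follows from Lemma \ref{l:sep} and $\Delta\le S$. For $\rho>1$, the left side is at most $B-K\rho^6/128\le-\rho^6$.

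Now let $(s_n,\omega_n)$ realize $\hat g_1(s,x)$ and let $(s_n',\alpha_n)$ realize $\hat g_2(s,y)$. The $\Gamma$-terms force both sequences to be bounded. If we replace both times by $s_n\vee s_n'$, the $\Gamma$-terms do not change, and $\bar u$ and $w$ change by $o(1)$ by uniform continuity. Hence \eqref{eq:sep} gives
\begin{equation}\label{eq:env}
\hat g_1(s,x)+\hat g_2(s,y)-h(x-y)\le S-\limsup_n\big(\|\omega_n-\omega_0\|_{s_n}+\|\alpha_n-\alpha_0\|_{s_n'}\big)^6.
\end{equation}
The right side is at most $S-(|x-\omega_0(t_0)|+|y-\alpha_0(t_0)|)^6$.

\smallskip
\emph{Step 4: A finite-dimensional maximum.} For $\eta>0$, consider on $(t_0,T]\times\R^d\times\R^d$ the function
\[
\Lambda(s,x,y)=\hat g_1(s,x)+\hat g_2(s,y)-h(x-y)-\frac\eta{s-t_0}.
\]
It is upper semicontinuous, and its superlevel sets are compact by \eqref{eq:env}. So it has a maximizer $(\hat s,\hat x,\hat y)$. We have
\[
\Lambda(s,\omega_0(t_0),\alpha_0(t_0))\ge\Delta(s,\omega_0,\alpha_0)-\eta/(s-t_0).
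\]
Taking first $s$ close to $t_0$ and then $\eta$ small, we arrange that $\max\Lambda>S-\eps^6>\kappa/2$. By \eqref{eq:env}, any two sequences that realize $\hat g_1(\hat s,\hat x)$ and $\hat g_2(\hat s,\hat y)$ satisfy
\begin{equation}\label{eq:close}
\limsup_n\big(\|\omega_n-\omega_0\|_{s_n}+\|\alpha_n-\alpha_0\|_{s_n'}\big)\le\eps.
\end{equation}
In particular, $|\hat x-\hat y|\le m+\eps$. Also $\hat s<T$. Otherwise, uniform continuity and $u(T,\cdot)\le w(T,\cdot)$ would give
\[
\max\Lambda\le\limsup_n\big(u(T,\omega_n)-w(T,\alpha_n)\big)\le\limsup_n\big(w(T,\omega_n)-w(T,\alpha_n)\big)\le\varpi(3m_N)<\kappa/2.
\]

\smallskip
\emph{Step 5: The contradiction.} For $t_0<s<T$, the functional $\Gamma(\cdot,\cdot-\omega_0)$ belongs to $\cT_s$. Therefore
\begin{equation}\label{eq:shift}
J^+g_1(s,\omega)+K(0,\nabla\Upsilon_3,\nabla^2\Upsilon_3)(s,\omega-\omega_0)\subset J^+\bar u(s,\omega),
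\end{equation}
and the same holds for $g_2$, $\alpha_0$ and $-w$.

We check the boundedness hypothesis of Lemma \ref{l:CI} for $U_i=\hat g_i$. Let $(q,p,A)\in\cP^+\hat g_i(s,x)$ with $|\hat g_i(s,x)|+|p|+|A|\le M$. Because of the $\Gamma$-term, the sequence from Lemma \ref{l:lift} eventually lies in a bounded set that does not depend on $(s,x,q,p,A)$. So \eqref{eq:jets}, \eqref{eq:shift} and linear growth bound $q$ from below.

By \eqref{eq:gauge}, we can thus apply Lemma \ref{l:CI} with $\ell(s)=\eta/(s-t_0)$ and $c=CN(m+\eps)^{10}$. The resulting jets satisfy
\[
q_1+q_2<0,\qquad|p|\le CN(m+\eps)^{11},\qquad|A_1|+|A_2|\le C_N.
\]
Approximate them as in Lemma \ref{l:lift}, and insert the approximations into \eqref{eq:jets} by means of \eqref{eq:shift}. By \eqref{eq:close}, dropping the derivatives of $K\Upsilon_3$ changes $H$ by at most $C_N\eps$ in the limit. The same is true of replacing $\omega_n,\alpha_n$ by $\omega_0,\alpha_0$, since $b$ and $a=\sigma\sigma^*$ are Lipschitz in the path on bounded sets. For a fixed path, $H$ is continuous in $(s,p,A)$. Letting $n\to\infty$, we obtain
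\[
q_1+H(\hat s,\omega_0,p,A_1)\ge\delta-C_N\eps,\qquad q_2-H(\hat s,\alpha_0,p,-A_2)\ge-C_N\eps.
\]
We add these inequalities and apply \eqref{eq:matrix} to the columns of $\sigma(f,\hat s,\omega_0)$ and $\sigma(f,\hat s,\alpha_0)$. As $\|\omega_0-\alpha_0\|_{\hat s}=m$, Condition \ref{c:lip} and \eqref{eq:small} yield
\begin{align*}
\delta&\le H(\hat s,\omega_0,p,A_1)-H(\hat s,\alpha_0,p,-A_2)+C_N\eps\\
&\le C(|p|m+cm^2)+C_N\eps\le CN(m+\eps)^{12}+C_N\eps\le C\varpi(m_N)+C_N\eps.
\end{align*}
Letting $\eps\downarrow0$ and then $N\to\infty$, we get $\delta\le0$, a contradiction. \qed

\end{document}
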